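\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Bo}{B^{0,\frac12}}
\newcommand{\LA}[2]{\widetilde L^{#1}\mathcal A_{#2}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\allowdisplaybreaks

\begin{document}
\title{Global solutions of the 3-D anisotropic Navier-Stokes equations for small data in $B^{-1+\frac2p,\frac12}_p$, $p\le 6$}
\author{Claude}
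\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the 3-D incompressible Navier-Stokes equations with horizontal viscosity $\nu_h>0$ and vertical viscosity $\nu_3\ge0$. Zhang and Fang constructed global solutions when the data are small in $B^{-1+\frac2p,\frac12}_p$ and a quadratic expression of the data is small too. The second condition was known to be unnecessary only for $p\le4$. We remove it for $p\le6$, with a threshold independent of $\nu_3$; when $\nu_3=0$, the quadratic expression only has to be finite. The vertical component of the data may be large. For every finite $p$ we obtain global solutions under a weaker nonlinear condition. The proof combines a parabolic problem in a cone of frequencies, an $L^3$ estimate and a maximum principle with pressure correctors. The resulting global estimate fails for every $p>6$.
\end{abstract}

\section{Introduction}
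\subsection{The anisotropic Navier-Stokes equations}
We consider the system (\textit{ANS})
\begin{equation}\label{ANS}
\left\{\begin{array}{l}
u_t+u\cdot\nabla u-\nu_h\Delta_hu-\nu_3\partial_3^2u=-\nabla P,\\
\dv u=0,\\
u|_{t=0}=u_0,
\end{array}\right.
\end{equation}
for a velocity $u=(u^h,u^3)$ depending on $t\ge0$ and $x=(x_h,x_3)\in\R^3$. Here $\Delta_h=\partial_1^2+\partial_2^2$, $\nu_h>0$ and $\nu_3\ge0$. In geophysical models $\nu_3$ is much smaller than $\nu_h$ (see \cite{Ped}). One therefore looks for conditions of global existence which do not deteriorate as $\nu_3\to0$, and which respect the scaling $u\mapsto\lambda u(\lambda^2t,\lambda x)$.

The first results are due to Chemin, Desjardins, Gallagher and Grenier \cite{CDGG} and Iftimie \cite{If}, in anisotropic Sobolev spaces. Paicu \cite{Pa} treated small data in the critical space $\Bo$, and Chemin and P. Zhang \cite{CZ} in the larger space $B_4^{-\frac12,\frac12}$. T. Zhang and Fang \cite{ZF} introduced the increasing scale
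$$B_p:=B_p^{-1+\frac2p,\frac12},\qquad 2\le p<\infty .$$
Their main theorem gives a unique global solution if $[u_0]_{E^p_\infty}\le c\nu_h$, where
\begin{equation}\label{ZFc}
[u_0]_{E^p_T}:=\|u_0\|_{B_p}+\|u_F\cdot\nabla u_F\|_{L^1(0,T;\Bo)}
\end{equation}
and $u_F$ is the free evolution of a part of $u_0$ (see below). For $p\le4$ the second term is controlled by the first.

Following T. Zhang \cite{Zh}, Paicu and P. Zhang \cite{PZ} allowed a large vertical component, under the condition
\begin{equation}\label{PZc}
\|u_0^h\|_{B_4}\exp\big(C\nu_h^{-4}\|u_0^3\|_{B_4}^4\big)\le c\nu_h .
\end{equation}
In the space $\Bo$, Fujii lowered the power $4$ to $2$ (see the introduction of \cite{FL}). In other directions, Liu, Paicu and P. Zhang \cite{LPZ} treated data with a small vertical derivative, Fujii and Li \cite{FL} treated vertically analytic data in $L^p$ based spaces with $p<3$, and Burq, Liu and P. Zhang \cite{BLZ} proved the continuity of the flow in $\Bo$.

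For the classical Navier-Stokes equations, smallness in $\dot B^{-1+3/p}_{p,\infty}$, $p<\infty$, or in $BMO^{-1}$ is enough \cite{CMP,KT}. For (\textit{ANS}), the restriction $p\le4$ arises because the loss of a vertical derivative is compensated by an $L^2$ energy estimate, whereas $u_F\cdot\nabla u_F$ is only in $L^{p/2}$ horizontally. The aim of this paper is to pass this barrier.

The following example measures the gain. Let $\phi\in\mathcal S(\R^2)$ and $\psi\in\mathcal S(\R)$ be real and nonzero, with $\hat\phi$ supported in the unit disc and $\hat\psi$ in $\{\frac18\le|\xi_3|\le\frac14\}$. For $\lambda>0$ and small $\varepsilon\in2^{-\mathbb N}$, set
\begin{equation}\label{ex}
u_0^{\lambda,\varepsilon}=\lambda\,(\partial_2,\,-\partial_1-\partial_3,\,\partial_2)\Big(\phi(x_h)\,\psi\big(\tfrac{x_3}\varepsilon\big)\sin\tfrac{x_2}\varepsilon\Big).
\end{equation}
This field has amplitude $\lambda/\varepsilon$. The conditions of \cite{CZ,ZF,PZ} allow amplitudes up to $c\,\varepsilon^{-1/2}$. Ours allows $c\,\varepsilon^{-2/3}$.

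\subsection{Statement of the results}
Let $\varphi\in\mathcal D((\frac34,\frac83))$ satisfy $\sum_j\varphi(2^{-j}\tau)=1$ for $\tau>0$. The multipliers with symbols $\varphi(2^{-k}|\xi_h|)$ and $\varphi(2^{-l}|\xi_3|)$ are denoted by $\Delta_k^h$ and $\Delta_l^v$. We put $S_k^h=\sum_{k'<k}\Delta^h_{k'}$ and $S_l^v=\sum_{l'<l}\Delta^v_{l'}$.

\begin{defn}[\cite{Pa,CZ,ZF}]
For $2\le p\le\infty$, let
$$
\|a\|_{B_p}=\sum_l2^{\frac l2}\Big[\Big(\sum_{k\ge l-1}2^{(-2+\frac4p)k}\|\Delta_k^h\Delta_l^va\|^2_{L^p_hL^2_v}\Big)^{\frac12}+\|S^h_{l-1}\Delta_l^va\|_{L^2}\Big]
$$
and $\|a\|_{\Bo}=\sum_l2^{l/2}\|\Delta^v_la\|_{L^2}$. The spaces are the corresponding completions of $\mathcal S(\R^3)$. For a time interval $J$, let
$$
\|a\|_{\Bo(J)}=\sum_l2^{\frac l2}\Big(\|\Delta_l^va\|_{L^\infty_JL^2}+\nu_h^{\frac12}\|\nabla_h\Delta_l^va\|_{L^2_JL^2}+\nu_3^{\frac12}\|\partial_3\Delta_l^va\|_{L^2_JL^2}\Big).
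$$
We write $\Bo(T)$ when $J=[0,T]$.
\end{defn}

One has $\Bo\subset B_p\subset B_q$ for $p\le q$, with absolute constants. As in \cite{CZ,ZF}, we set
$$
u_{0hh}=\sum_{k\ge l-1}\Delta_k^h\Delta_l^vu_0,\qquad u_{0ll}=u_0-u_{0hh},\qquad u_F=e^{t(\nu_h\Delta_h+\nu_3\partial_3^2)}u_{0hh}.
$$
Let $\PP$ be the Leray projector. Solutions are always understood in the sense of the Duhamel formula with $\PP$. We shall measure the nonlinear term in a space larger than $\Bo$.

\begin{defn}
Fix a multiplier $\Pi$ whose symbol is real, even, homogeneous of degree $0$, smooth away from the origin, equal to $1$ for $2|\xi_3|\le|\xi_h|$ and to $0$ for $|\xi_3|\ge|\xi_h|$. We define
$$
\|a\|_X=\|\Pi a\|_{B_3}+\|(1-\Pi)a\|_{L^3},\qquad
\langle u_0\rangle=\|u_{0ll}\|_{\Bo}+\|\PP(u_F\cdot\nabla u_F)\|_{L^1(\R^+;X)} .
$$
\end{defn}

\begin{thm}\label{T1}
There is an absolute constant $C_0$ with the following property. Let $2\le p<\infty$, and let $u_0\in B_p$ be divergence free, with
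\begin{equation}\label{small}
\langle u_0\rangle\exp\big(C_0\nu_h^{-2}\|u_0\|^2_{B_\infty}\big)\le C_0^{-1}\nu_h .
\end{equation}
\begin{enumerate}
\item[(i)] If $\nu_3>0$, then (\ref{ANS}) has a unique global solution such that $u-u_F\in L^3_TL^6_hL^\infty_v$ for all $T<\infty$. It is smooth for $t>0$.
\item[(ii)] If $\nu_3\ge0$ and $[u_0]_{E^p_T}<\infty$ for all $T<\infty$, then (\ref{ANS}) has a unique global solution such that $u-u_F\in\Bo(T)$ for all $T<\infty$. It belongs to $C([0,\infty);B_p)$.
\end{enumerate}
In both cases, $\|u-u_F\|_{L^\infty(\R^+;B_3+L^3)}$ is at most $C_0$ times the left side of (\ref{small}).
\end{thm}

\begin{rem}
By Lemma \ref{LX}, $\langle u_0\rangle+\|u_0\|_{B_\infty}\le C[u_0]_{E^p_\infty}$. Hence the hypothesis of \cite[Theorem 1.1]{ZF} implies (\ref{small}). The finiteness required in (ii) is the hypothesis of the \emph{local} theorem of \cite{ZF}. It holds for every $u_0\in B_4$, whatever its size \cite[Proposition 1.1]{ZF}. The form of (\ref{small}) goes back to the work of Chemin and Gallagher \cite{CG} on the classical equations.
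\end{rem}

For $p\le6$ the nonlinear condition can be dropped, because of the next estimate.

\begin{prop}\label{P1}
If $u_0\in B_6$ is divergence free, then
$$\langle u_0\rangle\le C\|u_0^h\|_{B_6}+C\nu_h^{-1}\|u_0^h\|_{B_6}^{2/3}\|u_0\|_{B_6}^{4/3}.$$
\end{prop}

\begin{thm}\label{T2}
There are absolute constants $c,C>0$ such that the conclusions of Theorem \ref{T1} hold for every divergence free $u_0\in B_p$, $2\le p\le6$, satisfying
\begin{equation}\label{small6}
\|u_0^h\|_{B_6}\exp\big(C\nu_h^{-2}\|u_0^3\|^2_{B_6}\big)\le c\nu_h .
\end{equation}
In particular they hold if $\nu_h^{-1}\|u_0\|_{B_6}$ is smaller than an absolute constant, and then
\begin{equation}\label{est6}
\|u\|_{L^\infty(\R^+;B_6+L^3)}\le C\|u_0\|_{B_6}.
\end{equation}
\end{thm}

Compared with (\ref{PZc}), the space $B_4$ is replaced by $B_6$ and the power $4$ by $2$. The last result shows that the gain is effective, and that the exponent $6$ in (\ref{est6}) is optimal.

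\begin{prop}\label{P2}
Let $\nu_h=1$, $\nu_3=0$ and $u_0=u_0^{\lambda,\varepsilon}$, with $\varepsilon$ small. Then, for $2\le p<\infty$,
$$\|u_0\|_{B_p}\simeq\|u_0^h\|_{B_p}\simeq\lambda\varepsilon^{-2/p},\qquad [u_0]_{E^p_\infty}\gtrsim\lambda^2\varepsilon^{-1}.$$
If $\lambda=\varepsilon^{1/3}|\log\varepsilon|$, the smooth solution exists on $[0,\varepsilon^2]$ and $\|u(\varepsilon^2)\|_{B_\infty+L^3}\gtrsim|\log\varepsilon|^2$.
\end{prop}

\begin{rem}
Let $\lambda=\varepsilon^\alpha$ with $\frac13<\alpha<\frac12$. As $\varepsilon\to0$, the data tend to $0$ in $B_6$, so Theorem \ref{T2} applies. At the same time $\|u_0^h\|_{B_4}$, $\|u_0\|_{L^3}$ and every $[u_0]_{E^p_\infty}$ tend to infinity. For $\lambda=\varepsilon^{1/3}|\log\varepsilon|$, the data tend to $0$ in every $B_p$ with $p>6$. Thus (\ref{est6}) is false if $6$ is replaced by any larger exponent.
\end{rem}

\begin{rem}
Two questions are left open. Proposition \ref{P2} disproves the estimate for $p>6$, but it does not give a blow-up, and we do not know whether smallness in $B_p$ alone implies global existence in that range. Also, for $\nu_3=0$ and $4<p\le6$, we do not construct solutions when $[u_0]_{E^p_T}=\infty$.
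\end{rem}

\subsection{Structure of the proof of Theorem \ref{T1}}
We refine the decomposition of \cite{CZ} and look for
$$u=u_F+z+w .$$
The field $z$ has its spectrum in the cone $|\xi_3|\le|\xi_h|$, where $\Delta_h$ is elliptic. It is obtained by a fixed point argument, based on the estimates of Section \ref{S2}.

In Section \ref{S3} we estimate $w$ in $L^3$, with no vertical regularity, and obtain the existence for $\nu_3>0$. Energy estimates in $L^q$ are classical for the Navier-Stokes equations \cite{BdV}. Here we use the identity $\partial_3w^3=-\dv_hw^h$, in the spirit of \cite{CDGG}, to remove the vertical derivatives from the pressure.

In Section \ref{S4} we let the vertical viscosity tend to zero. The $\Bo$ norm of $u-u_F$ may be large, and we control it through an $L^\infty$ bound for $w^h$. This bound is proved in Section \ref{S5}. For the primitive equations with horizontal viscosity, Cao, Li and Titi \cite{CLT} overcame a similar difficulty by showing that the $L^q$ norms grow like $\sqrt q$, using that their pressure is two-dimensional. We use instead a maximum principle, in which the pressure is cancelled by a corrector moving at nearly the velocity of the fluid.

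The uniqueness is treated in Section \ref{S6}, and the remaining statements in Sections \ref{S7} and \ref{S8}.

\section{Anisotropic Littlewood-Paley estimates}\label{S2}
\noindent\textit{Notations.} Replacing $u$ by $\nu_h^{-1}u(t/\nu_h,x)$, we assume from now on that $\nu_h=1$. For $\kappa\ge0$ we put $A_\kappa=\Delta_h+\kappa\partial_3^2$. The operator $e^{t\kappa\partial_3^2}$ is a contraction for all the spatial norms below, and constants do not depend on $\kappa$ unless this is indicated. Repeated indices are summed, with $\alpha,\beta\in\{1,2\}$ and $i,j\in\{1,2,3\}$. Finally, $(d_j)$ stands for a nonnegative sequence of sum at most $1$.

We use freely the anisotropic Bernstein inequalities \cite[Lemma 2.1]{ZF}, and the boundedness of smooth multipliers homogeneous of degree $0$ on $L^a_hL^b_v$, $1<a,b<\infty$ \cite{Liz}. We also need
\begin{gather}
\|a\|_{L^s_hL^2_v}\le C_s\|a\|_{L^2}^{2/s}\|\nabla_ha\|_{L^2}^{1-2/s},\qquad 2\le s<\infty,\label{GN}\\
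\|a\|^m_{L^m_hL^\infty_v}\le m\int|a|^{m-1}|\partial_3a|\,dx .\label{tr}
\end{gather}
The first follows from the Minkowski and Gagliardo-Nirenberg inequalities. The second holds for $a$ vanishing at infinity. With the Sobolev inequalities it gives
\begin{equation}\label{tr2}
\|a\|_{L^2_hL^\infty_v}\lesssim\|\nabla a\|_{L^{3/2}},\qquad\|a\|_{L^4_hL^\infty_v}\lesssim\|\nabla a\|_{L^2}.
\end{equation}

On a given time interval, let $\|a\|_{\LA rs}=\sum_l2^{l/2}\|\Delta_l^va\|_{L^r_tL^s_hL^2_v}$. This norm controls that of $L^r_tL^s_hL^\infty_v$. Bony's decomposition in $x_3$ (see \cite{BCD}) gives
\begin{equation}\label{Bony}
\|ab\|_{\LA rs}\lesssim\|a\|_{L^{r_1}_tL^{s_1}_hL^\infty_v}\|b\|_{\LA{r_2}{s_2}}+\|b\|_{L^{r_3}_tL^{s_3}_hL^\infty_v}\|a\|_{\LA{r_4}{s_4}}
\end{equation}
whenever the exponents in each product obey H\"older's relations. By (\ref{GN}),
\begin{equation}\label{emb}
\|a\|_{\LA rs}\le C_s\|a\|_{\Bo(J)},\qquad\tfrac1r+\tfrac1s=\tfrac12,\quad2\le s<\infty .
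\end{equation}

For $s\in\{3,6,\infty\}$, define $r$ and $\rho$ by $\frac1r=\frac12-\frac1s$ and $\frac1\rho=\frac56-\frac1s$, and put
$$\|a\|_{Y_s}=\|a\|_{\LA rs}+\sum_l2^{\frac{7l}6}\|\Delta_l^va\|_{L^\rho_tL^s_hL^2_v}.$$
The last sum controls $\|\partial_3a\|_{L^\rho_tL^s_hL^3_v}$. Hence (\ref{Bony}) and H\"older's inequality yield
\begin{equation}\label{prod}
\begin{gathered}
\|ab\|_{\LA{3/2}3}+\|\partial_3(ab)\|_{L^1L^3}\lesssim\|a\|_{Y_6}\|b\|_{Y_6},\\
\|ab\|_{\LA{3/2}3}\lesssim\|a\|_{\LA2\infty}\|b\|_{Y_3},\qquad\|\partial_3(ab)\|_{L^1L^3}\lesssim\|a\|_{Y_\infty}\|b\|_{Y_3}.
\end{gathered}
\end{equation}
We also set
$$\|a\|_Y=\|a\|_{Y_3}+\|a\|_{Y_6}+\|a\|_{L^2L^\infty}+\|a\|_{L^\infty B_3},\qquad
\|a\|_{\cK}=\max_{0\le n\le2}\ \sup_{t>0}\,t^{\frac{1+n}2}\|\nabla^na(t)\|_{L^\infty}.$$

\begin{lem}\label{Llin}
Let $\hat a$ be supported in $\{|\xi_3|\le8|\xi_h|\}$, and let $b=e^{tA_\kappa}a$. Then
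$$\|b\|_{Y_s}\lesssim\|a\|_{B_s}\quad(s=3,6,\infty),\qquad\|b\|_{\cK}+\|\partial_3b\|_{\LA1\infty}\lesssim\|a\|_{B_\infty},\qquad\|b\|_Y\lesssim\|a\|_{B_3}.$$
\end{lem}
\begin{proof}
Put $a_{k,l}=2^{(-1+2/s)k}\|\Delta_k^h\Delta_l^va\|_{L^s_hL^2_v}$. These numbers vanish for $k<l-5$, and $\sum_l2^{l/2}\|a_{\cdot,l}\|_{\ell^2}\lesssim\|a\|_{B_s}$. We have
\begin{equation}\label{heat}
\|\Delta_k^h\Delta_l^vb(t)\|_{L^s_hL^2_v}\lesssim4^{k/r}e^{-c4^kt}a_{k,l}.
\end{equation}
Cutting $\R^+$ into the intervals $[4^{-n},4^{1-n}]$ and using Young's inequality for series, we find
\begin{equation}\label{seq}
\Big\|\sum_k4^{k/r}e^{-c4^kt}c_k\Big\|_{L^r(\R^+)}\lesssim\|(c_k)\|_{\ell^r}.
\end{equation}
As $r\ge2$, this bounds $\|b\|_{\LA rs}$. Next, (\ref{heat}) gives
$$\|\Delta_l^vb\|_{L^\rho_tL^s_hL^2_v}\lesssim\sum_{k\ge l-5}4^{-k/3}a_{k,l}\lesssim2^{-2l/3}\|a_{\cdot,l}\|_{\ell^2},$$
and the first estimate follows. For $s=\infty$ we obtain in the same way $\|\Delta_l^vb\|_{L^1_tL^\infty_hL^2_v}\lesssim2^{-l}\|a_{\cdot,l}\|_{\ell^2}$. The bound in $\cK$ holds because $\sum_k(2^k\sqrt t)^{1+n}e^{-c4^kt}\lesssim1$. The last estimate follows from the first and $B_3\subset B_6\subset B_\infty$.
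\end{proof}

The lemma applies to $u_F$, and $\|u_{0hh}\|_{B_s}\lesssim\|u_0\|_{B_s}$. We now consider the Duhamel operator restricted to the cone,
$$\cG F(t)=-\int_0^te^{(t-t')A_\kappa}\,\Pi\,\PP\dv F(t')\,dt' .$$

\begin{lem}\label{LG}
On any interval $(0,T)$, $T\le\infty$, we have $\|\cG F\|_Y\lesssim\|F\|_{\LA{3/2}3}$. For $0<\theta\le\frac12$,
\begin{equation}\label{Kato}
\|\cG(a\otimes b)\|_{\cK}\lesssim\theta^{\frac12}\|a\|_{\cK}\|b\|_{\cK}+\theta^{-\frac32}\|a\|_{L^2L^\infty}\|b\|_{L^2L^\infty}.
\end{equation}
\end{lem}
\begin{proof}
On the support of the symbol of $\Pi$ we have $|\xi_h|\simeq|\xi|$. A dyadic decomposition in $|\xi|$ then shows that the kernel $\Gamma_t$ of $e^{t\Delta_h}\Pi\,\PP\dv$ satisfies
\begin{equation}\label{ker}
|\nabla^n\Gamma_t(x)|\le C_n(\sqrt t+|x|)^{-4-n}.
\end{equation}
Let $F_l=\|\Delta_l^vF\|_{L^3_hL^2_v}$. By (\ref{ker}) with $n=0$ and $n=4$, and the inequalities of Young and Bernstein,
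$$\|\Delta_l^v\cG F(t)\|_{L^s_hL^2_v}\lesssim\int_0^t\tau^{-\frac56+\frac1s}\min\{1,(4^l\tau)^{-2}\}\,F_l(t-\tau)\,d\tau,\qquad s=3,6,\infty .$$
The Hardy-Littlewood-Sobolev inequality bounds the $L^r_t$ norm of the right side by $C\|F_l\|_{L^{3/2}}$. The kernel in $\tau$ has norm $C2^{-2l/3}$ in $L^{6/5}$ if $s=3$, and in $L^1$ if $s=6$. In these two cases the $L^\rho_t$ norm is thus at most $C2^{-2l/3}\|F_l\|_{L^{3/2}}$. This gives the bounds in $Y_3$, $Y_6$ and $L^2L^\infty$. Moreover,
$$2^{-k/3}\|\Delta_k^h\Delta_l^v\cG F(t)\|_{L^3_hL^2_v}\lesssim\int_0^t4^{k/3}e^{-c4^k\tau}F_l(t-\tau)\,d\tau .$$
By the dual form of (\ref{seq}) with $r=3$, the right side has norm at most $C\|F_l\|_{L^{3/2}}$ in $\ell^{3/2}_k\subset\ell^2_k$. Since $S^h_{l-1}\Delta_l^v\Pi=0$, this is the bound in $L^\infty B_3$.

To get (\ref{Kato}), we cut the integral at $t'=(1-\theta)t$ and use $\|\nabla^n\Gamma_t\|_{L^1}\lesssim t^{-(1+n)/2}$. The derivatives are put on the kernel for $t'<(1-\theta)t$, and on $a\otimes b$ otherwise.
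\end{proof}

\begin{lem}\label{LX}
The projector $\PP$ is bounded on $X$. We have $\|a\|_X\lesssim\|a\|_{\Bo}$ and
\begin{equation}\label{out}
\|(1-\Pi)\nabla a\|_{L^3}\lesssim\|\partial_3a\|_{L^3}.
\end{equation}
If $\hat a$ is supported in $\{|\xi_h|\lesssim2^n,\ |\xi_3|\lesssim2^l\}$ and $l\le n+5$, then
\begin{equation}\label{Xb}
\|\nabla a\|_X\lesssim2^{\frac l2+\frac{2n}3}\|a\|_{L^3_hL^2_v},\qquad\|\partial_3a\|_X\lesssim2^{\frac{7l}6}\|a\|_{L^3_hL^2_v}.
\end{equation}
\end{lem}
\begin{proof}
On the blocks $\Delta^h_k\Delta^v_l$ with $k\ge l-1$, the operators $\Pi$ and $\PP$ act by kernels bounded in $L^1$. This gives the first claim. On the support of the symbol of $1-\Pi$ we have $|\xi|\simeq|\xi_3|$. Hence $\|\Delta_l^v(1-\Pi)a\|_{L^3}\lesssim2^{l/2}\|\Delta_l^va\|_{L^2}$, which with $\Bo\subset B_3$ gives the embedding. For the same reason $(1-\Pi)\nabla\partial_3^{-1}$ is bounded on $L^3$, which is (\ref{out}).

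In (\ref{Xb}), the $L^3$ parts are bounded by $C\|\partial_3a\|_{L^3}\lesssim2^{7l/6}\|a\|_{L^3_hL^2_v}$. The $B_3$ parts are bounded by $C\|a\|_{L^3_hL^2_v}$ times, respectively,
$$\sum_{l'\le l+C}2^{\frac{l'}2}\sum_{k\le n+C}2^{\frac{2k}3}\qquad\text{and}\qquad\sum_{l'\le l+C}2^{\frac{3l'}2}\sum_{k\ge l'-1}2^{-\frac k3}.$$
Summing these series gives (\ref{Xb}).
\end{proof}

\section{The proof of the existence for $\nu_3>0$}\label{S3}
Assume (\ref{small}), and put $\Lambda=\|u_0\|_{B_\infty}$. The letter $\delta$ denotes a quantity $C\langle u_0\rangle e^{C\Lambda^2}$, where the absolute constant $C$ may change from line to line. If $C_0$ is large, each of the finitely many $\delta$ below is as small as we wish.

We keep $u_F$ fixed and consider, for a parameter $\kappa$,
\begin{equation}\label{Sk}
y_t-A_\kappa y+\PP\dv\big((u_F+y)\otimes(u_F+y)\big)=0,\qquad y|_{t=0}=u_{0ll}.
\end{equation}
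For $\kappa=\nu_3$ this is (\ref{ANS}), with $u=u_F+y$. We shall write $y=z+w$.

\begin{prop}\label{Pz}
For every $\kappa\ge0$, the equation $z=\cG((u_F+z)\otimes(u_F+z))$ has a solution $z=z^\kappa$ such that, with
$$v=u_F+z,\qquad f=-(1-\Pi)\PP\dv(v\otimes v),$$
we have
\begin{equation}\label{zest}
\|z\|_Y+\|f\|_{L^1L^3}\le\delta,\qquad\|v\|_{\cK}\le C(1+\Lambda)^2 .
\end{equation}
Moreover $z^\kappa\to z^0$ in $Y_3\cap Y_6$ as $\kappa\to0$.
\end{prop}
\begin{proof}
By Lemma \ref{Llin} and Minkowski's inequality, $\|\cG(u_F\otimes u_F)\|_Y\lesssim\langle u_0\rangle$. Let $c_0$ be a small absolute constant. Choose $0=t_0<\dots<t_n=\infty$ so that the $\LA2\infty$ norm of $u_F$ on $(t_{i-1},t_i)$ equals $c_0$ for $i<n$, and is at most $c_0$ for $i=n$. Minkowski's inequality gives $(n-1)c_0^2\le\|u_F\|^2_{\LA2\infty}\lesssim\Lambda^2$.

Let $\|z\|_*=\max_i2^{-i}\|z\|_{Y(0,t_i)}$. By Lemma \ref{LG} and (\ref{prod}),
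$$\|\cG(u_F\otimes z+z\otimes u_F)\|_{Y(0,t_i)}\le Cc_0\sum_{i'\le i}\|z\|_{Y(0,t_{i'})}\le\tfrac14\,2^i\|z\|_* ,$$
and $\|\cG(z\otimes z')\|_*\le C2^n\|z\|_*\|z'\|_*$. Since $2^n\langle u_0\rangle\le\delta$, the Picard iterates $z_m$ starting from $0$ converge, and $\|z_m\|_Y\le\delta$. By (\ref{Kato}),
$$\|z_{m+1}\|_{\cK}\le C\Lambda^2+C\theta^{\frac12}(\Lambda+\|z_m\|_{\cK})\|z_m\|_{\cK}+C\theta^{-\frac32}(\Lambda+\delta)\delta .$$
We take $\theta^{1/2}=c(1+\Lambda)^{-2}$ with $c$ small. The last term is then again a $\delta$, and $\|z_m\|_{\cK}\lesssim(1+\Lambda)^2$ follows by induction. By (\ref{out}) and (\ref{prod}),
$$\|f\|_{L^1L^3}\lesssim\langle u_0\rangle+(\Lambda+\|z\|_Y)\|z\|_Y\le\delta .$$

Finally, the fixed point map is a contraction in $Y_3\cap Y_6$, with the same weights, uniformly in $\kappa$. For a fixed argument it is continuous at $\kappa=0$, by dominated convergence in the proofs of Lemmas \ref{Llin} and \ref{LG}. Hence $z^\kappa\to z^0$.
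\end{proof}

A smooth multiplier homogeneous of degree $1$ maps $W^{2,\infty}$ to $L^\infty$. Thus, for each $t_*>0$,
\begin{equation}\label{vb}
v,\ \nabla v,\ \nabla^2v\ \text{ and }\ f\ \text{ are bounded on }[t_*,\infty)\times\R^3,\text{ uniformly in }\kappa .
\end{equation}
The usual bootstrap with (\ref{ker}) shows that all the derivatives of $v$ and $f$ are bounded there.

It remains to solve the following system, where $u=v+w$ and $N=w\otimes w+v\otimes w+w\otimes v$:
\begin{equation}\label{weq}
\left\{\begin{array}{l}
w_t+u\cdot\nabla w+w\cdot\nabla v-A_\kappa w+\nabla\pi=f,\qquad\pi=(-\Delta)^{-1}\partial_i\partial_jN^{ij},\\
\dv w=0,\qquad w|_{t=0}=u_{0ll}.
\end{array}\right.
\end{equation}
The spectrum of $u_{0ll}$ lies in $\{|\xi_h|\le|\xi_3|\}$, so that $\|u_{0ll}\|_{L^3}\lesssim\|u_{0ll}\|_{\Bo}$.

For fixed $\kappa>0$, the local theory of (\ref{weq}) is Kato's $L^3$ theory \cite{Ka,LR}. Indeed, the solution of $a_t-A_\kappa a=f+\dv F$ satisfies
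$$\|a\|_{L^\infty L^3}+\|a\|_{L^5L^5}\le C_\kappa\big(\|a(0)\|_{L^3}+\|f\|_{L^1L^3}+\|F\|_{L^2L^3+L^{5/2}L^{5/2}}\big),$$
and $v\in L^2L^\infty$. So there is a local solution $w\in C_tL^3\cap L^5L^5$, which continues as long as its $L^5L^5$ norm is finite. By parabolic regularity it is smooth for $t>0$, and its space derivatives of all orders are continuous in $t>0$ with values in $L^q$, $3<q\le\infty$. We now estimate it independently of $\kappa$. Put
$$\cE_q=\int|w|^q\,dx,\qquad\cD_q=\int|w|^{q-2}\big(|\nabla_hw|^2+\kappa|\partial_3w|^2\big)\,dx .$$
Since $\partial_3w^3=-\dv_hw^h$, we have $|\nabla w^3|\lesssim|\nabla_hw|$. Applying (\ref{tr2}) to $|w^3|^{3/2}$, we get
\begin{equation}\label{w3}
\|w^3\|^3_{L^6_hL^\infty_v}\lesssim\cD_3 .
\end{equation}

\begin{prop}\label{Pq}
For $3\le q<\infty$,
\begin{equation}\label{Lq}
\frac{d}{dt}\cE_q+\cD_q\le C_q\Big((1+\|w\|_{L^3})\cD_3+\|v\|^2_{L^\infty}\Big)\cE_q+C_q\big(\|f\|_{L^q}+\|w^3\partial_3v\|_{L^q}\big)\cE_q^{1-\frac1q}.
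\end{equation}
\end{prop}
\begin{proof}
Writing $\partial_3^2=\Delta-\Delta_h$ in the formula for $\pi$, we obtain
\begin{equation}\label{press}
\begin{gathered}
\nabla\pi=-e_3\partial_3N^{33}+\partial_\alpha(T_\alpha N),\\
T_\alpha N=-e_\alpha N^{33}+\nabla(-\Delta)^{-1}\big(\partial_\beta N^{\alpha\beta}+2\partial_3N^{\alpha3}-\partial_\alpha N^{33}\big).
\end{gathered}
\end{equation}
The operator $T=(T_1,T_2)$ is a smooth multiplier of degree $0$. Furthermore,
\begin{align*}
\partial_3N^{33}&=-2(v^3+w^3)\dv_hw^h+2w^3\partial_3v^3,\\
w\cdot\nabla v&=\partial_\alpha(w^\alpha v)-v\dv_hw^h+w^3\partial_3v .
\end{align*}
We multiply (\ref{weq}) by $|w|^{q-2}w$ and integrate. The transport term vanishes. After integrating by parts in $x_\alpha$, we find
\begin{equation}\label{Lq0}
\frac1q\frac d{dt}\cE_q+\cD_q\le C_q\cD_q^{\frac12}I^{\frac12}+C\big(\|f\|_{L^q}+\|w^3\partial_3v\|_{L^q}\big)\cE_q^{1-\frac1q},
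\end{equation}
where
$$I=\int\big(|TN|^2+(|v|^2+|w^3|^2)|w|^2\big)|w|^{q-2}\,dx .$$
Split $N=N_1+N_2+N_3$, where $N_1=w^h\otimes w^h$, $|N_2|\lesssim|w^3||w|$ and $|N_3|\lesssim|v||w|$. Let $W=|w|^{q/2}$.

The formula for $T_\alpha N_1$ contains a horizontal derivative. So by (\ref{tr2}),
$$\|TN_1\|_{L^2_hL^\infty_v}\lesssim\|\nabla TN_1\|_{L^{3/2}}\lesssim\|\nabla_hN_1\|_{L^{3/2}}\lesssim\|w\|_{L^3}^{1/2}\cD_3^{1/2}.$$
We use this for one of the two factors $TN_1$. By H\"older's inequality and (\ref{GN}),
\begin{align*}
\int|TN_1|^2|w|^{q-2}dx&\le\|TN_1\|_{L^2_hL^\infty_v}\|TN_1\|_{L^q_hL^{q/2}_v}\|w\|^{q-2}_{L^{2q}_hL^q_v}\\
&\le C_q\|TN_1\|_{L^2_hL^\infty_v}\|W\|^2_{L^4_hL^2_v}\le C_q\big(\|w\|_{L^3}\cD_3\,\cE_q\cD_q\big)^{\frac12}.
\end{align*}
With $\frac1a=\frac16+\frac2{3q}$, we get from (\ref{w3}) and (\ref{GN})
\begin{align*}
\int|TN_2|^2|w|^{q-2}dx&\le\|TN_2\|^2_{L^a_hL^q_v}\|w\|^{q-2}_{L^{3q/2}_hL^q_v}\\
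&\le C_q\|w^3\|^2_{L^6_hL^\infty_v}\|W\|^2_{L^3_hL^2_v}\le C_q(\cD_3\cE_q)^{\frac23}\cD_q^{\frac13}.
\end{align*}
The same bound holds for $\int|w^3|^2|w|^qdx$. The terms containing $N_3$ or $v$ are at most $C_q\|v\|^2_{L^\infty}\cE_q$. Inserting these bounds in (\ref{Lq0}) and using Young's inequality, we obtain (\ref{Lq}).
\end{proof}

\noindent\textbf{Conclusion of the proof of the existence for $\nu_3>0$.}
Let $\kappa>0$, and define $R(T)$ by $R(T)^3=\sup_{[0,T]}\cE_3+\int_0^T\cD_3\,dt$. By (\ref{w3}),
$$\|w^3\partial_3v\|_{L^3}\lesssim\|\partial_3u_F\|_{L^\infty}\cE_3^{1/3}+\cD_3^{1/3}\|\partial_3z\|_{L^6_hL^3_v}.$$
We know that $\int_0^\infty(\|v\|_{L^\infty}^2+\|\partial_3u_F\|_{L^\infty})\,dt\lesssim1+\Lambda^2$ and that $\|\partial_3z\|_{L^{3/2}_tL^6_hL^3_v}\le\delta$. As long as $R\le1$, Gronwall's inequality applied to (\ref{Lq}) with $q=3$ therefore gives $R^3\le\delta^3+\delta R^2$, whence $R\le2\delta<1$. By continuity,
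\begin{equation}\label{L3}
\sup_t\cE_3+\int\cD_3\,dt\le\delta^3
\end{equation}
on the whole interval of existence. Thus $|w|^{3/2}$ is bounded in $L^\infty L^2\cap L^2\dot H^1$, with a bound depending on $\kappa$. It follows that $w\in L^5L^5$, so $w$ is global. By (\ref{tr2}) and (\ref{zest}), $y=z+w$ belongs to
$$Z:=L^3_tL^6_hL^\infty_v .$$
Taking $\kappa=\nu_3$, we obtain the existence in (i) and the bound in $B_3+L^3$.

Suppose now that $[u_0]_{E^p_T}<\infty$ for all $T$, and put $F=y\otimes y+u_F\otimes y+y\otimes u_F$. By (\ref{Bony}) and (\ref{emb}), on any interval $J$,
\begin{equation}\label{F}
\|F\|_{\LA22}\lesssim\big(\|y\|_{Z}+\|u_F\|_{\LA2\infty}\big)\|y\|_{\Bo(J)}.
\end{equation}
For $\kappa>0$, the energy estimate shows that $\int_0^te^{(t-t')A_\kappa}\PP\dv F\,dt'$ has norm at most $C_\kappa\|F\|_{\LA22}$ in $\Bo(J)$. So (\ref{Sk}) has a local solution in $\Bo(T)$, which by (\ref{F}) continues as long as its $Z$ norm is finite. It coincides with $y$, by the uniqueness in $Z$ proved in Section \ref{S6}. Hence
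\begin{equation}\label{pers}
y\in\Bo(T)\cap C([0,T];\Bo)\qquad\text{for all }T<\infty\text{ and }\kappa>0 .
\end{equation}
Since $u_F\in C([0,\infty);B_p)$, this gives the existence in (ii) when $\nu_3>0$. \hfill$\square$

\section{The proof of the existence for $\nu_3=0$}\label{S4}
Let $\nu_3=0$ and $[u_0]_{E^p_T}<\infty$ for all $T$. For $\kappa\in(0,1]$, let $y=z+w$ be the solution of (\ref{Sk}) constructed above. We have to make (\ref{pers}) uniform in $\kappa$. We start with a variant of the commutator estimates of \cite{CDGG,Pa,ZF}, in which one factor needs no vertical regularity. Let $\Sigma=L^2_tL^\infty+Z$.

\begin{lem}\label{Ltame}
If $a\in\Bo(J)$ is divergence free, then
$$\int_J\big|(\Delta_j^v(a\cdot\nabla a)\,|\,\Delta_j^va)_{L^2}\big|\,dt\lesssim d_j^22^{-j}\|a\|_{\Sigma(J)}\|a\|^2_{\Bo(J)}.$$
\end{lem}
\begin{proof}
Write $a_l=\Delta_l^va$, $\bar a=\|a\|_{L^\infty_v}$, and $|\cdot|_v$ for the $L^2_v$ norm. We claim that
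\begin{equation}\label{claim}
\big|(\Delta_j^v(a\cdot\nabla a)\,|\,a_j)\big|\lesssim\sum_{l\ge j-3}\int_{\R^2}\bar a\,\big(|\nabla_ha_l|_v|a_j|_v+|a_l|_v|\nabla_ha_j|_v\big)\,dx_h .
\end{equation}
Put $S=S^v_{j-3}a$ and $H=a-S$. Then $\Delta_j^v(S\cdot\nabla S)=0$, and we are left with
$$H\cdot\nabla a+S\cdot\nabla H=\partial_\alpha(H^\alpha a)+\partial_3(H^3a)+S^h\cdot\nabla_hH+S^3\partial_3H .$$
The first term satisfies (\ref{claim}) after an integration by parts, and the third one directly. For the second one we use $2^j|a_l^3|_v\lesssim|\partial_3a^3_l|_v\lesssim|\nabla_ha_l|_v$, valid for $l\ge j-3$. In the fourth one only $H'=\sum_{|l-j|\le3}a_l$ contributes, and
$$\Delta_j^v(S^3\partial_3H')=S^3\partial_3a_j+[\Delta_j^v,S^3]\partial_3H' .$$
As $\dv S=0$, we have $(S^3\partial_3a_j|a_j)=-(S^h\cdot\nabla_ha_j|a_j)$, which is admissible. If $h_j$ is the kernel of $\Delta_j^v$, the commutator equals
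$$\int_\R\int_0^1\zeta h_j(\zeta)\,\dv_hS^h(x_h,x_3-\tau\zeta)\,\partial_3H'(x_h,x_3-\zeta)\,d\tau\,d\zeta .$$
We pair it with $a_j$ and integrate by parts in $x_h$. Since $\|\zeta h_j\|_{L^1}\lesssim2^{-j}$ compensates the derivative $\partial_3$, this proves (\ref{claim}).

We now integrate (\ref{claim}) in time, putting the gradient factor in $L^2_tL^2$. The other factor is put in $L^\infty_tL^2$ for the part of $\bar a$ in $L^2_tL^\infty_h$, and in $L^6_tL^3_hL^2_v$ for the part in $L^3_tL^6_h$. The lemma follows from (\ref{emb}) and Young's inequality for series.
\end{proof}

For the terms containing $u_F$ we use \cite[Propositions 3.1 and 3.2]{ZF}. They state that, for divergence free $a\in\Bo(J)$,
$$\int_J\big|(\Delta_j^v(u_F\cdot\nabla a+a\cdot\nabla u_F)\,|\,\Delta_j^va)_{L^2}\big|\,dt\le C_p\,d_j^22^{-j}\omega(J)\|a\|^2_{\Bo(J)},$$
where $\omega(J)=\|u_F\|_{\LA{2p/(p-1)}{2p}}+\|\partial_3u_F\|_{\LA1\infty}$, both norms being taken on $J$. One has $\omega(\R^+)\le C_p\|u_0\|_{B_p}$ \cite[Section 2]{ZF}. By dominated convergence, $\omega(J)\to0$ uniformly as $|J|\to0$.

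The $L^2$ energy estimate for $\Delta_j^vy$ now gives, on $J=[t_1,t_2]$,
\begin{equation}\label{en}
\begin{split}
\|y\|_{\Bo(J)}\le{}&C\|y(t_1)\|_{\Bo}+C\|u_F\cdot\nabla u_F\|_{L^1(J;\Bo)}\\
&+\big(C\|y\|_{\Sigma(J)}+C_p\,\omega(J)\big)^{\frac12}\|y\|_{\Bo(J)}.
\end{split}
\end{equation}
Recall that $\|y(0)\|_{\Bo}\le\delta$, and that $\|y\|_\Sigma\le\|y\|_Z\lesssim\|y\|_{\Bo(J)}$. Choose $T_0\in(0,1]$ so that $\omega([0,T_0])$ and $\|u_F\cdot\nabla u_F\|_{L^1(0,T_0;\Bo)}$ are small. A continuity argument on $\|y\|_{Z(0,t)}$ in (\ref{en}) yields
\begin{equation}\label{loc}
\|y\|_{\Bo(T_0)}\le1\qquad\text{for all }\kappa\in(0,1].
\end{equation}
To go beyond $T_0$ we need the following proposition, whose proof is postponed to Section \ref{S5}.

\begin{prop}\label{Pinf}
For every $T>T_0$, $w^h$ is bounded on $[T_0,T]\times\R^3$, uniformly in $\kappa\in(0,1]$.
\end{prop}

\noindent\textbf{Conclusion of the proof of the existence for $\nu_3=0$.}
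By (\ref{zest}), (\ref{w3}) and (\ref{L3}), we have $\|z\|_Z+\|w^3\|_Z\le\delta$. With Proposition \ref{Pinf}, this gives $\|y\|_{\Sigma(J)}\le\delta+K|J|^{1/2}$ for $J\subset[T_0,T]$, where $K$ does not depend on $\kappa$. So the last term of (\ref{en}) can be absorbed on intervals of a fixed length. After finitely many steps we find that $y=y^\kappa$ is bounded in $\Bo(T)$, uniformly in $\kappa$.

In particular, $y^\kappa$ is bounded in $L^2_TH^{1/2}_{loc}$. By (\ref{F}), $F$ is bounded in $\LA22$, so $\partial_ty^\kappa+\PP(u_F\cdot\nabla u_F)$ is bounded in $L^2_TH^{-3}_{loc}$. By the Aubin-Lions lemma, a subsequence converges in $L^2_{loc}([0,\infty)\times\R^3)$ to a solution $y$ of (\ref{Sk}) with $\kappa=0$.

Proposition \ref{Pz} and (\ref{L3}) show that $y=z^0+w$, with $\|z^0\|_Y+\|w\|_{L^\infty L^3}\le\delta$. This is the required bound. It also shows that $y=\sum_j\Delta_j^vy$, so that $y\in\Bo(T)$ by Fatou's lemma. Finally, (\ref{Sk}) and (\ref{F}) give $\partial_t\Delta_j^vy\in L^2_TH^{-1}+L^1_TL^2$, while $\Delta_j^vy\in L^2_TH^1\cap L^\infty_TL^2$. Hence each $\Delta_j^vy$ is continuous in $L^2$, and $y\in C([0,T];\Bo)$. \hfill$\square$

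\section{Proof of Proposition \ref{Pinf}}\label{S5}
In this section $K$ denotes constants which may depend on $u_0$, $T_0$, $T$ and the exponents, but not on $\kappa\in(0,1]$. We use (\ref{vb}) and (\ref{L3}) throughout. From (\ref{loc}), (\ref{emb}) and (\ref{zest}) we get
\begin{equation}\label{good}
\|w\|_{L^2(0,T_0;L^m_hL^\infty_v)}\le K,\qquad3\le m<\infty .
\end{equation}
By interpolation between (\ref{zest}) and (\ref{vb}),
\begin{equation}\label{fq}
\|f\|_{L^{q/3}(T_0/10,T;L^q)}\le K,\qquad3\le q<\infty .
\end{equation}

\noindent\textit{Step 1. Bounds in $L^q$.} For $q\ge5$, H\"older's inequality and (\ref{GN}) give
$$\cE_q\le\|w\|^{q-3}_{L^{2q-6}_hL^\infty_v}\big\||w|^{3/2}\big\|^2_{L^4_hL^2_v}\lesssim\|w\|^{q-3}_{L^{2q-6}_hL^\infty_v}(\cE_3\cD_3)^{\frac12}.$$
By (\ref{good}), there is thus a time in $(T_0/10,T_0/5)$ at which $\cE_q\le K$. From that time on, $\|w^3\partial_3v\|_{L^q}\le K\|w\|_{L^q}$. Proposition \ref{Pq}, (\ref{fq}) and Gronwall's inequality yield
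\begin{equation}\label{allq}
\sup_{[T_0/5,T]}\|w\|_{L^q}\le K,\qquad3\le q<\infty .
\end{equation}

\noindent\textit{Step 2. Horizontal regularity.} We say that a family $F=F^\kappa$ belongs to $\cR(I)$ if, for all $q\in[12,\infty)$, $\sigma\in(0,2)$ and $\ell\in\R^2\times\{0\}$,
$$\|F\|_{L^q(I\times\R^3)}\le K,\qquad\|F(t,x+\ell)-F(t,x)\|_{L^q(I\times\R^3)}\le K|\ell|^{\sigma/q}.$$
By H\"older's inequality, $\cR(I)$ is an algebra. It is stable under multiplication by $v$ and $\nabla v$, and under smooth multipliers of degree $0$.

For $\eta\in\R^2$, let $\mathcal T_\eta$ be the inverse of $\partial_t+\eta\cdot\nabla_h-A_\kappa$, with zero data at the left end of $I$. The maximal $L^q$ regularity of the heat equation \cite{LR} says that $\nabla_h^2\mathcal T_\eta$ is bounded on $L^q(I\times\R^3)$. The bound is independent of $\eta$ and $\kappa$, as one sees by a Galilean change of variables and a dilation of $x_3$. Hence $\nabla_h^2\mathcal T_\eta$ preserves $\cR(I)$, uniformly in $\eta$.

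Since $|a-b|^{3/2}\lesssim\big||a|^{1/2}a-|b|^{1/2}b\big|$ for vectors $a$ and $b$, we have
$$\iint|w(t,x+\ell)-w(t,x)|^3\,dx\,dt\lesssim|\ell|^2\int\cD_3\,dt .$$
Interpolating with (\ref{allq}) for a very large exponent, we get $w\in\cR([T_0/5,T])$. The same then holds for $N$. By (\ref{press}), the term $\partial_3N^{33}$ cancels in the equation for $w^3$:
$$(\partial_t-A_\kappa)w^3=-\partial_\alpha\big(N^{3\alpha}+(T_\alpha N)^3\big)+f^3 .$$
We apply $\nabla_h$ to the Duhamel formula starting at $T_0/5$, and claim that
\begin{equation}\label{w3R}
\nabla_hw^3\in\cR(I),\qquad I:=[T_0/4,T].
\end{equation}
For the term containing $N$, this is maximal regularity. For the other two terms, note that $\nabla_he^{tA_\kappa}$ has norm at most $Ct^{-1/2}$ on $L^q$, and that its difference with its translate by $\ell$ has norm at most $C|\ell|^{2/q}t^{-\frac12-\frac1q}$. This suffices for the initial term, by (\ref{allq}). It suffices for $f^3$ by (\ref{fq}), because $\frac12+\frac1q+\frac3q<1$.

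The class $\cR(I)$ is useful because of the following fact. If $F\in\cR(I)$ and $m\ge12$, then
\begin{equation}\label{gain}
\|\partial_\alpha\partial_i\Delta^{-1}F\|_{L^m_IL^m_hL^\infty_v}\le K .
\end{equation}
Indeed, let $F_0=S_1^hF$ and $F_k=\Delta_k^hF$ for $k\ge1$, so that $\|F_k\|_{L^m(I\times\R^3)}\le K2^{-\frac{3k}{2m}}$. The function $G_k=\partial_\alpha\partial_i\Delta^{-1}F_k$ satisfies
$$\|G_k\|_{L^m}\le K\|F_k\|_{L^m},\qquad\|\partial_3G_k\|_{L^m}\le K\|\partial_\alpha F_k\|_{L^m}\le K2^k\|F_k\|_{L^m}.$$
By (\ref{tr}), $\|G_k\|_{L^m_IL^m_hL^\infty_v}\le K2^{-\frac k{2m}}$, and this is summable.

\medskip\noindent\textit{Step 3. The correctors.} Using $\dv w=0$, we write $\pi=\pi_1+\pi_2$, with
$$\pi_1=(-\Delta)^{-1}\partial_\alpha\partial_\beta(w^\alpha w^\beta),\qquad\pi_2=2(-\Delta)^{-1}\dv\big((w^h\cdot\nabla_hw^3)e_3+w\cdot\nabla v\big).$$
For $\eta\in\R^2$, we define on $I$ the corrector $b_\eta=\mathcal T_\eta\nabla_h\pi_1$. Then
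$$\nabla b_\eta=\nabla\nabla_h(-\Delta)^{-1}\big[\partial_\alpha\partial_\beta\mathcal T_\eta(w^\alpha w^\beta)\big],$$
and the bracket belongs to $\cR(I)$ uniformly in $\eta$. By (\ref{w3R}) and (\ref{gain}), for $m\ge12$,
\begin{equation}\label{corr}
\pi_1,\quad\nabla_h\pi_2,\quad\nabla b_\eta\quad\text{and}\quad w^3\quad\text{have norm at most }K\text{ in }L^m_IL^m_hL^\infty_v ,
\end{equation}
uniformly in $\eta$. For $w^3$ we have used (\ref{tr}), which gives $\|w^3\|^m_{L^m_hL^\infty_v}\le K(\cE_{2m-3}\cD_3)^{1/2}$. The horizontal heat kernel also gives
\begin{equation}\label{bb}
\|b_\eta(t)\|_{L^\infty}\le K\int_{T_0/4}^t(t-t')^{-\frac12-\frac1m}\|\pi_1(t')\|_{L^m_hL^\infty_v}\,dt'\le K .
\end{equation}
Let $\cL=\partial_t+u\cdot\nabla-A_\kappa$. The corrector removes $\nabla_h\pi_1$ from the equation for $w^h$:
\begin{equation}\label{Lw}
\cL(w^h+b_\eta)=(u^h-\eta)\cdot\nabla_hb_\eta+u^3\partial_3b_\eta-\nabla_h\pi_2-w\cdot\nabla v^h+f^h .
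\end{equation}
We shall use this identity only at points where $\eta$ is close to $w^h$.

\medskip\noindent\textit{Step 4. A maximum principle.} For $s\in[T_0/4,T_0]$, let
$$M(s)=1+\|w^h\|_{L^\infty([s,T]\times\R^3)},\qquad Q(s)=\|w^h(s)\|^2_{L^{48}_hL^\infty_v}.$$
Both are finite for fixed $\kappa$. We fix $s$, write $M=M(s)$, and work on $[s,T]\times\R^3$. For $\eta$ in the finite set $\Xi=\{\eta\in\mathbb Z^2:|\eta|\le M\}$, define
$$\Phi_\eta=\eta\cdot(w^h+b_\eta)-\tfrac12|\eta|^2=\tfrac12|w^h|^2-\tfrac12|w^h-\eta|^2+\eta\cdot b_\eta,\qquad\Phi=\max_{\eta\in\Xi}\Phi_\eta\ge0 .$$
At each point, some element of $\Xi$ is within distance $1$ of $w^h$. So (\ref{bb}) implies
\begin{equation}\label{near}
\big|\Phi-\tfrac12|w^h|^2\big|\le KM,\qquad\text{and}\qquad|w^h-\eta|\le KM^{\frac12}\ \text{ wherever }\Phi_\eta=\Phi .
\end{equation}
Put
$$\gamma(t,x_h)=\sup_{x_3}\Big(|w^3|+|\nabla_h\pi_2|+\max_{\eta\in\Xi}|\nabla b_\eta|\Big).$$
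The set $\Xi$ has at most $CM^2$ elements. Thus (\ref{corr}) with $m=48$ gives
\begin{equation}\label{gam}
\|\gamma^2\|_{L^{24}(I\times\R^2)}\le KM^{\frac1{12}}.
\end{equation}
Where $\Phi_\eta=\Phi$, we deduce from (\ref{near}) that $|u^h-\eta|\le KM^{1/2}$ and $|\eta||w^h|\le2\Phi+KM^{3/2}$. Taking the scalar product of (\ref{Lw}) with $\eta$, we obtain a constant $K_1$, independent of $\kappa$ and $s$, such that
\begin{equation}\label{sub}
\cL\Phi_\eta\le K_1\Phi_\eta+K_1M^{\frac32}(1+\gamma^2)\qquad\text{wherever }\Phi_\eta=\Phi .
\end{equation}
We enlarge $K_1$ so that also $|u^h|\le K_1M$ and $\Phi\le|w^h|^2+K_1M$.

We compare $\Phi$ with a function independent of $x_3$. Let $\Psi(t,x_h)\ge0$ solve
$$\Psi_t-\Delta_h\Psi+M^2\Psi=K_1M^{\frac32}\gamma^2,\qquad\Psi(s)=\|w^h(s)\|^2_{L^\infty_v},$$
and let
$$h(t)=K_1M+\int_s^t\Big(1+K_1M^{\frac32}+M^2\|\Psi\|_{L^\infty}+K_1M\|\nabla_h\Psi\|_{L^\infty}\Big)\,dt' .$$
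For fixed $\kappa$, the functions $\gamma$ and $\Psi(s)$ are bounded, continuous, and Lipschitz in $x_h$. So $\Psi$ is a classical solution, and
\begin{equation}\label{super}
\cL(\Psi+h)\ge1+K_1M^{\frac32}(1+\gamma^2).
\end{equation}
We claim that
\begin{equation}\label{comp}
e^{-K_1(t-s)}\Phi\le\Psi+h\qquad\text{on }[s,T]\times\R^3 .
\end{equation}
This holds at $t=s$. It also holds for large $|x|$, because $w$ and the $b_\eta$, and hence $\Phi$, tend to $0$ uniformly in $t$. If (\ref{comp}) were false, the difference of the two sides would have a positive maximum at a point with $t>s$. Choose $\eta$ with $\Phi_\eta=\Phi$ at this point. Then $e^{-K_1(t-s)}\Phi_\eta-\Psi-h$ also has a maximum there, so its image by $\cL$ is nonnegative at this point. This contradicts (\ref{sub}) and (\ref{super}).

The two-dimensional heat kernel, H\"older's inequality in time and (\ref{gam}) give, for $n=0,1$,
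$$\|\nabla_h^n\Psi(t)\|_{L^\infty}\le Ce^{-M^2(t-s)}(t-s)^{-\frac1{24}-\frac n2}Q(s)+KM^{n-2+\frac16}M^{\frac32+\frac1{12}}.$$
Hence $h(T)\le KM^{1/12}Q(s)+KM^{7/4}$. By (\ref{near}) and (\ref{comp}), for $0<\tau\le T_0-s$,
\begin{equation}\label{iter}
M(s+\tau)^2\le K\tau^{-1}\big(1+Q(s)\big)M(s)^{\frac74}.
\end{equation}

\noindent\textit{Step 5. Iteration.} Let $s_n=T_0/4+2^{-n-1}T_0$ for $n\ge0$. By (\ref{good}), the first half of $[s_{n+1},s_n]$ contains a time $s$ with $Q(s)\le K2^n$. Since $M$ is nonincreasing, (\ref{iter}) gives $M(s_n)\le K2^nM(s_{n+1})^{7/8}$. For fixed $\kappa$, the sequence $M(s_n)$ is bounded by $M(T_0/4)<\infty$. Therefore
$$\log M(s_0)\le\sum_{n\ge0}\big(\tfrac78\big)^n\log(K2^n).$$
The right side does not depend on $\kappa$, and $s_0<T_0$. This proves Proposition \ref{Pinf}. \hfill$\square$

\section{The proof of the uniqueness}\label{S6}
Let $\kappa>0$, and put $\mathcal Q(a,b)=\int_0^te^{(t-t')A_\kappa}\PP\dv(a\otimes b)\,dt'$. The kernel of $e^{tA_\kappa}\PP\dv$ is bounded by $C_\kappa(\sqrt t+|x|)^{-4}$. So this operator has norm at most $C_\kappa t^{-1/2}$ on $L^6_hL^\infty_v$, and at most $C_\kappa t^{-2/3}$ from $L^3_hL^\infty_v$ to $L^6_hL^\infty_v$. By the Hardy-Littlewood-Sobolev inequality,
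$$\|\mathcal Q(a,b)\|_Z+\|\mathcal Q(b,a)\|_Z\le C_\kappa\|a\|_\Sigma\|b\|_Z .$$
Two solutions $y_1,y_2\in Z$ of (\ref{Sk}) which agree up to time $t_1$ therefore satisfy, on $J=[t_1,t_2]$,
$$\|y_1-y_2\|_{Z(J)}\le C_\kappa\big(\|u_F\|_{L^2_JL^\infty}+\|y_1\|_{Z(J)}+\|y_2\|_{Z(J)}\big)\|y_1-y_2\|_{Z(J)}.$$
The factor is less than $1$ on short intervals, so $y_1=y_2$. As $\Bo(T)\subset Z$, this gives the uniqueness in (i) and (ii) when $\nu_3>0$.

When $\nu_3=0$, we use the result of \cite[Section 4]{ZF}, which needs no smallness: two solutions of (\ref{ANS}) in $u_F+\Bo(T)$ with the same data $u_0\in B_p$ coincide on $[0,T]$. The proof of Theorem \ref{T1} is complete. \hfill$\square$

\section{Proof of Proposition \ref{P1} and Theorem \ref{T2}}\label{S7}
On the spectrum of $S^h_{l-1}\Delta_l^vu_0$ we have $|\xi_h|\le|\xi_3|$. There $\dv u_0=0$ implies $|\hat u_0^3|\le|\hat u_0^h|$. Hence $\|u_{0ll}\|_{\Bo}\lesssim\|u_0^h\|_{B_6}$.

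Put $U_{k,l}=\Delta_k^h\Delta_l^vu_F$ and $a^i_{k,l}=2^{-2k/3}\|\Delta_k^h\Delta_l^vu_0^i\|_{L^6_hL^2_v}$. Then $U_{k,l}=0$ for $k<l-5$, and
$$\|U^i_{k,l}(t)\|_{L^6_hL^2_v}\lesssim2^{\frac{2k}3}e^{-c4^kt}a^i_{k,l},\qquad\sum_l2^{\frac l2}\|a^i_{\cdot,l}\|_{\ell^2}\lesssim\|u_0^i\|_{B_6}.$$
Consider a product $P=U^i_{k,l}U^j_{k',l'}$, where by symmetry $l'\le l$. Let $n=\max(k,k')$. The spectrum of $P$ is as in (\ref{Xb}), and
$$\|P\|_{L^1_tL^3_hL^2_v}\lesssim2^{\frac{l'}2}\,2^{\frac23(k+k')}\,4^{-n}a^i_{k,l}a^j_{k',l'}.$$
The first estimate in (\ref{Xb}) gives
$$\|\nabla P\|_{L^1X}\lesssim2^{\frac{l+l'}2}2^{-\frac23|k-k'|}a^i_{k,l}a^j_{k',l'} .$$
Summing in $k,k'$ by Young's inequality, and then in $l,l'$, we obtain
$$\|\nabla(u_F^iu_F^j)\|_{L^1X}\lesssim\|u_0^i\|_{B_6}\|u_0^j\|_{B_6}.$$
This bounds every term of $\dv(u_F\otimes u_F)$ by $C\|u_0^h\|_{B_6}\|u_0\|_{B_6}$, except $\partial_3(u_F^3u_F^3)$.

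For $i=j=3$, the second estimate in (\ref{Xb}) gives
$$\|\partial_3P\|_{L^1X}\lesssim2^{\frac{l+l'}2}2^{-\frac23|k-k'|}\,2^{-\frac23(k-l)}a^3_{k,l}\,a^3_{k',l'} .$$
Since $\dv u_0=0$, we have $a^3_{k,l}\lesssim2^{k-l}(a^1_{k,l}+a^2_{k,l})$. Therefore
$$2^{-\frac23(k-l)}a^3_{k,l}\lesssim(a^1_{k,l}+a^2_{k,l})^{\frac23}(a^3_{k,l})^{\frac13}.$$
Summing as before and using H\"older's inequality, we get
$$\|\partial_3(u_F^3u_F^3)\|_{L^1X}\lesssim\|u_0^h\|^{2/3}_{B_6}\|u_0^3\|^{4/3}_{B_6}.$$
As $\PP$ is bounded on $X$, Proposition \ref{P1} is proved.

Now assume (\ref{small6}), and put $V=1+\|u_0^3\|_{B_6}$. Then $\|u_0^h\|_{B_6}\le1$, so that
$$\|u_0\|_{B_\infty}\lesssim V,\qquad\langle u_0\rangle\lesssim\|u_0^h\|_{B_6}^{2/3}V^{4/3}.$$
Thus (\ref{small6}) implies (\ref{small}) if $C$ is large and $c$ is small. If $\|u_0\|_{B_6}$ is small, then $\langle u_0\rangle+\|u_F\|_{L^\infty B_6}\lesssim\|u_0\|_{B_6}$, and (\ref{est6}) follows from Theorem \ref{T1} and $B_3\subset B_6$. \hfill$\square$

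\section{Proof of Proposition \ref{P2}}\label{S8}
Let $L=1/\varepsilon$. All the norms involved are invariant under dyadic scaling. So we may work on the time interval $[0,1]$, with
$$u_0=\lambda(\partial_2,\,-\partial_1-\partial_3,\,\partial_2)\big(\phi(x_h/L)\psi(x_3)\sin x_2\big).$$
The spectrum of $u_0$ lies in $\{\,||\xi_h|-1|\le1/L,\ \frac18\le|\xi_3|\le\frac14\}$. Hence $u_{0ll}=0$, and $\|u_0\|_{B_p}\simeq\|u_0^h\|_{B_p}\simeq\lambda L^{2/p}$.

With $\mathcal Q$ defined as in Section \ref{S6} for $\kappa=0$, set
$$u_1=u_F,\qquad u_2=-\mathcal Q(u_1,u_1),\qquad u_3=-\mathcal Q(u_1,u_2)-\mathcal Q(u_2,u_1).$$
These fields have their spectra in a fixed ball, on which $\PP\dv$ acts by an integrable kernel. Thus, on $[0,1]$,
\begin{equation}\label{un}
\|u_n\|_{W^{4,\infty}}\lesssim\lambda^n,\qquad\|u_n\|_{H^4}\lesssim\lambda^nL,\qquad n=1,2,3 .
\end{equation}

Choose a real $\zeta\in\mathcal S(\R)$, with $\hat\zeta$ compactly supported away from $0$, such that $\int\psi^2\zeta''dx_3\ne0$. We use the divergence free test field
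$$\chi=(\partial_3,0,-\partial_1)\big(\phi^2(x_h/L)\zeta(x_3)\big).$$
Its spectrum lies in $\{|\xi_h|\le2/L,\ |\xi_3|\simeq1\}$, and $\|\chi\|_{L^2}\lesssim L$, $\|\chi\|_{L^{3/2}}\lesssim L^{4/3}$. For large $L$ it follows that $(u_1|\chi)=0$ and
\begin{equation}\label{dual}
|(a|\chi)|\lesssim L\|a\|_{\Bo},\qquad|(a|\chi)|\lesssim L^{4/3}\|a\|_{B_\infty+L^3}.
\end{equation}

Up to errors $O(\lambda)$ in $L^2$, the first and third components of $u_1(t)$ both equal
$$\lambda e^{-t}\phi(x_h/L)\psi(x_3)\cos x_2 .$$
Up to errors $O(1/L)$ in $L^\infty$, the only nonzero entry of $\nabla e^{(1-t)\Delta_h}\chi$ is $\partial_3\chi^1=\phi^2(x_h/L)\zeta''(x_3)$. Therefore
\begin{equation}\label{main}
(u_2(1)|\chi)=\int_0^1\!\!\int u_1\otimes u_1:\nabla e^{(1-t)\Delta_h}\chi\,dx\,dt=\lambda^2L^2\big(c_*+O(1/L)\big),
\end{equation}
where
$$c_*=\frac{1-e^{-2}}4\int\phi^4\,dx_h\int\psi^2\zeta''\,dx_3\ne0 .$$
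By (\ref{dual}), $[u_0]_{E^p_\infty}\ge\|u_2(1)\|_{\Bo}\gtrsim\lambda^2L$.

Finally, let $\lambda=L^{-1/3}\log L$. By (\ref{un}), the field $u_1+u_2+u_3$ solves (\ref{ANS}) up to an error $O(\lambda^4L)$ in $H^3$, and $\lambda^4L\to0$. The usual $H^3$ energy estimate for $\tilde u=u-u_1-u_2-u_3$ reads
$$\frac d{dt}\|\tilde u\|_{H^3}\lesssim\big(\lambda+\|\tilde u\|_{H^3}\big)\|\tilde u\|_{H^3}+\lambda^4L,\qquad\tilde u(0)=0 .$$
So the smooth solution exists on $[0,1]$, and $\|\tilde u(1)\|_{L^2}\lesssim\lambda^4L$. Hence $|(u(1)-u_2(1)|\chi)|\lesssim\lambda^3L^2$. With (\ref{dual}) and (\ref{main}), we conclude that
$$\|u(1)\|_{B_\infty+L^3}\gtrsim\lambda^2L^{2/3}=(\log L)^2 .$$
This proves Proposition \ref{P2}. \hfill$\square$

\end{document}
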